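# A short proof of the ıHall algebra realization of quasi-split ıquantum loop algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Ruan constructed a homomorphism from the quasi-split ıquantum loop algebra of a star-shaped graph to the ıHall algebra of a weighted projective line with an involution. We give a short proof of their theorem, including the split case. It uses three elementary Hall algebra computations, from which all relations involving the central vertex follow formally.

## 1. Introduction

Kapranov [Ka] and Baumann–Kassel [BK] found Drinfeld's relations in the Hall algebra of $\mathbb P^1$. Schiffmann [Sch] extended this to weighted projective lines; see also [DJX, BS]. The analogue for ıquantum groups was proved by Lu–Ruan–Wang [LRW] for $\mathbb P^1$, and by Lu–Ruan in split type [LR1] and quasi-split type [LR3, Theorem G].

To my knowledge, [LR3] contains the only previous proof of the quasi-split theorem. It uses closed formulas, as sums over partitions, for all root vectors at the vertices adjacent to the central vertex $\star$. It multiplies imaginary root vectors of every degree by line bundles and by torsion sheaves. It also imports long computations from [LRW] and [LR1, §§7–9].

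**What is new.** We prove the same theorem, for the same map, without those computations. We use only:

1. products of two terms of a short exact sequence of type $A_2$ (Lemma 2);
2. the commutator of $\mathcal O(l\vec c)$ with a torsion sheaf of class at most $\delta$ (Lemma 3);
3. Kapranov's functional equation in rank two (Lemma 4).

At a vertex adjacent to $\star$ we need formulas only for $B_0$, $B_{-1}$ and $\Theta_1$. We never compute a Hall product with an imaginary root vector of degree greater than one. The reason is Lemma 6: the quadratic relations and the degree-one Heisenberg relations imply all the Heisenberg relations, even in rank one. No partitions or Hall polynomials occur, and the characteristic is arbitrary.

**What is quoted.** No result of [LR1], [LR3] or [LRW] is used. We quote standard facts on sheaves and Ringel–Hall algebras, and the results on cyclic quivers that are needed to *define* the map (§2.4). The latter do not involve the vertex $\star$.

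**Credit for ideas.** Propagating relations by $\operatorname{ad}\Theta_1$ is standard and is used in [LR3], where versions of Lemmas 1 and 3 also appear. Redundancies among Drinfeld relations were studied by Damiani [Da]. In split type, Zhang [Z] derived a recursion for the Heisenberg relations between distinct vertices from the quadratic relations. Li–Przeździecki [LiP] use a free-algebra identity for a similar purpose. Lemma 6 is in this spirit. The reduction of Serre relations to equal indices (Lemma 7) is due to Lu–Wang [LW1] and Zhang [Z]. All these lemmas are proved below in the form we need.

## 2. The theorem

Put $v=\sqrt q$, $[n]=(v^n-v^{-n})/(v-v^{-1})$ and $[A,B]_t=AB-tBA$. All algebras are over $\mathbb Q(v)$. As in [LR3], quantum groups are specialized at this value of $v$.

### 2.1. Sheaves

Let $\mathbb X$ be a weighted projective line over $\mathbb F_q$, with weights $p_i\ge2$ at rational points $\lambda_i$, and let $\mathcal A=\operatorname{coh}\mathbb X$. Write $\operatorname{Ext}$ for $\operatorname{Ext}^1$, $\langle\,,\rangle$ for the Euler form, and $(\,,)$ for its symmetrization. Put $L_l=\mathcal O(l\vec c)$ and $\delta=\widehat{L_1}-\widehat{L_0}\in K_0(\mathcal A)$. We use the following standard facts [GL, Sch, BS].

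* $\mathcal A$ is hereditary. If $M$ is torsion and $V$ is a bundle, then $\operatorname{Hom}(M,V)=0=\operatorname{Ext}(V,M)$. There is no Hom or Ext between torsion sheaves with disjoint supports.
* The sheaves supported at $\lambda_i$ form the $i$-th *tube*, the category of nilpotent representations of a cyclic quiver. Its simple objects are $S_{ij}$, $j\in\mathbb Z/p_i$. Its indecomposables $S_{ij}^{(m)}$ are uniserial of length $m$, with factors $S_{ij},S_{i,j-1},\dots$ from the top.
* If $M$ is in the $i$-th tube and $\vec y=l\vec c+\sum a_h\vec x_h$, then
$$\dim\operatorname{Hom}(\mathcal O(\vec y),M)=[M:S_{i,a_i}],\qquad \dim\operatorname{Ext}(M,\mathcal O(\vec y))=[M:S_{i,a_i+1}].$$
* Line bundles, and the $S_{ij}^{(m)}$ with $m<p_i$, are *exceptional*: they have endomorphism ring $\mathbb F_q$ and no self-extensions.
* There is an exact full embedding $\operatorname{coh}\mathbb P^1\to\mathcal A$ with extension-closed image, sending $\mathcal O(l)$ to $L_l$. It sends the skyscraper at $\lambda_i$ to $S_{i,0}^{(p_i)}$.

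Fix a linear involution $\varrho$ of $\mathcal A$ fixing $\mathcal O$, possibly the identity. By [LM] it comes from a weight-preserving automorphism of $\mathbb P^1$. So, up to isomorphism, it fixes each $L_l$, and it acts on the $\mathcal O(l\vec c+\vec x_i)$ and the $S_{ij}^{(m)}$ through a permutation $i\mapsto\varrho i$. Call $i$ *fixed* if $\varrho i=i$, and *swapped* otherwise.

### 2.2. The ıHall algebra

A $\varrho$-complex is a pair $(M,d)$ with $d:M\to\varrho M$ and $\varrho(d)d=0$. Its homology is $\ker d/\operatorname{im}\varrho(d)$. Sheaves are complexes with $d=0$. Take the Hall algebra of $\varrho$-complexes, with product
$$[M][N]=v^{\langle M,N\rangle}\sum_{[Z]}\frac{|\operatorname{Ext}_\varrho(M,N)_Z|}{|\operatorname{Hom}_\varrho(M,N)|}[Z].$$
The Euler form is always that of the underlying sheaves. Identify two complexes if their homologies are isomorphic and the images of their differentials have the same class in $K_0(\mathcal A)$. Then invert the acyclic complexes. The result is the ıHall algebra $\mathcal H$.

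For $X\in\mathcal A$, let $K_X$ be the acyclic complex $\big(X\oplus\varrho X,\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)\big)$, and put
$$u_X=[X]/(1-q).$$

**Lemma 1.** *For $X,A,B\in\mathcal A$ and any complex $M$,*
$$[K_X][M]=v^{\langle\varrho X-X,M\rangle}[M\oplus K_X],\qquad [M][K_X]=v^{\langle M,X-\varrho X\rangle}[M\oplus K_X],\tag{1}$$
$$[A][B]=v^{-\langle A,B\rangle}\sum_{f:A\to\varrho B}\operatorname{Av}_\xi\,[M_\xi\oplus K_{\operatorname{im}f}].\tag{2}$$
*Here the average is over $\xi\in\operatorname{Ext}(\ker f,\operatorname{coker}\varrho f)$, and $M_\xi$ is the middle term of $\xi$.*

*Proof.* We have $\operatorname{Hom}_\varrho(K_X,M)=\operatorname{Hom}(X,M)$ and $\operatorname{Hom}_\varrho(M,K_X)=\operatorname{Hom}(M,\varrho X)$. These are adjunctions between exact functors, so they also hold for Ext. For an extension of $M$ and $K_X$ in either order, the connecting maps in homology vanish. Hence the classes of $\ker d$ and $\operatorname{im}d$ are additive, and the middle term is identified with $M\oplus K_X$. This gives (1).

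An extension of complexes $0\to B\xrightarrow{a}Z\xrightarrow{b}A\to0$ consists of a class $\eta\in\operatorname{Ext}(A,B)$ and a differential $\varrho(a)fb$, where $f:A\to\varrho B$ is arbitrary. The differential has image isomorphic to $\operatorname{im}f$. The homology is $M_\xi$, where $\xi$ is the image of $\eta$ in $\operatorname{Ext}(\ker f,\operatorname{coker}\varrho f)$. The linear map $\eta\mapsto\xi$ is onto because $\mathcal A$ is hereditary. This gives (2). ∎

Write $K_X$ also for $[K_X]$. By (1), $X\mapsto K_X$ extends to a homomorphism $K_0(\mathcal A)\to\mathcal H^\times$, and
$$K_\alpha[M]=v^{(\varrho\alpha-\alpha,M)}[M]K_\alpha.\tag{3}$$
So $K_\alpha$ is central if $\varrho\alpha=\alpha$, and every $K_\alpha$ commutes with every $[L_l]$.

### 2.3. The ıquantum loop algebra

The star-shaped graph has vertices $\star$ and $[i,j]$, $1\le j<p_i$, joined along the paths $\star,[i,1],\dots,[i,p_i-1]$. Let $(c_{\mu\nu})$ be its Cartan matrix. Put $\varrho\star=\star$ and $\varrho[i,j]=[\varrho i,j]$.

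The algebra ${}^{\rm Dr}\widetilde{\mathbf U}^\imath$ has generators $C^{\pm1}$, $\mathbb K_\mu^{\pm1}$, $B_{\mu,l}$ ($l\in\mathbb Z$) and $H_{\mu,m}$ ($m\ge1$). Define $\Theta_{\mu,n}$, which is zero for $n<0$, by
$$\theta_\mu(z)=\sum_n\Theta_{\mu,n}z^n=\frac1{v-v^{-1}}\exp\Big((v-v^{-1})\sum_{m\ge1}H_{\mu,m}z^m\Big).\tag{4}$$
Write $\operatorname{Sym}F(r,s)=F(r,s)+F(s,r)$, and put
$$Q_{\mu\nu}(r,s)=[B_{\mu,r+1},B_{\nu,s}]_{v^{c_{\mu\nu}}}+[B_{\nu,s+1},B_{\mu,r}]_{v^{c_{\mu\nu}}},$$
$$\Sigma_{\mu\nu}(r,s|l)=B_{\mu,r}B_{\mu,s}B_{\nu,l}-[2]B_{\mu,r}B_{\nu,l}B_{\mu,s}+B_{\nu,l}B_{\mu,r}B_{\mu,s}.$$
Let $R_{\mu\nu}=0$ if $\varrho\mu\ne\mu$. Otherwise let
$$\begin{aligned}R_{\mu\nu}(r,s|l)=-\mathbb K_\mu C^r\Big(&[B_{\nu,l},\Theta_{\mu,s-r}]_{1/q}+[2]\sum_{n\ge1}v^{2n-1}C^n[B_{\nu,l},\Theta_{\mu,s-r-2n}]_{1/q}\\&+[2]\sum_{n\ge0}v^{2n}C^{n+1}[\Theta_{\mu,s-r-2n-1},B_{\nu,l-1}]_{1/q}\Big).\end{aligned}$$
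The defining relations are:

* **(R0)** $C$ is central, the $\mathbb K_\mu$ commute with each other and with all $H_{\nu,m}$, and $\mathbb K_\mu B_{\nu,l}=v^{c_{\varrho\mu,\nu}-c_{\mu\nu}}B_{\nu,l}\mathbb K_\mu$.
* **(R1)** $[H_{\mu,m},H_{\nu,n}]=0$.
* **(R2)** $[H_{\mu,m},B_{\nu,l}]=\frac{[mc_{\mu\nu}]}mB_{\nu,l+m}-\frac{[mc_{\varrho\mu,\nu}]}mC^mB_{\nu,l-m}$.
* **(R3)** If $\nu\ne\varrho\mu$, then $Q_{\mu\nu}=0$. If also $c_{\mu\nu}=0$, then $[B_{\mu,r},B_{\nu,s}]=0$.
* **(R4)** If $\varrho\mu\neq\mu$, then $[B_{\mu,r},B_{\varrho\mu,s}]=\mathbb K_{\varrho\mu}C^s\Theta_{\mu,r-s}-\mathbb K_\mu C^r\Theta_{\varrho\mu,s-r}$.
* **(R5)** If $\varrho\mu=\mu$, then $Q_{\mu\mu}(r,s)=-\mathbb K_\mu\operatorname{Sym}C^r(\Theta_{\mu,s-r+1}-q^{-1}C\Theta_{\mu,s-r-1})$.
* **(R6)** If $c_{\mu\nu}=-1$, then $\operatorname{Sym}\Sigma_{\mu\nu}=\operatorname{Sym}R_{\mu\nu}$.

The case $\mu=\nu\ne\varrho\mu$ of (R3) is not listed in [LR3]. Including it only strengthens the theorem.

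Note that (R4) and (R5) express each $\Theta_{\mu,n}$ recursively through $C^{\pm1}$ and the $B$'s and $\mathbb K^{\pm1}$'s at $\mu$ and $\varrho\mu$.

### 2.4. The map

We give the images of the generators the same names as the generators. In $\mathcal H$ put
$$C=K_\delta,\qquad\mathbb K_\star=K_{\mathcal O},\qquad\mathbb K_{[i,j]}=K_{S_{ij}},\qquad B_{\star,l}=b_l:=u_{L_l},$$
$$\Theta_{\star,n}=\frac{v^{1-n}}{(q-1)^2}\sum_{0\ne f:L_0\to L_n}[\operatorname{coker}f].$$
This formula has the required value for $n\le0$ too. Define $H_{\star,m}$ by (4).

The elements on the branches are defined through two known results. Choose a representative of each swapped pair $\{i,\varrho i\}$. Let $i$ be fixed or a representative, and let $p=p_i$.

**Cyclic quivers** [Br, LP, LW2]. If $i$ is fixed, there is a homomorphism $\psi$ from the universal split ıquantum group $\widetilde{\mathbf U}^\imath(\widehat{\mathfrak{sl}}_p)$ to $\mathcal H$ with
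$$B_j\mapsto u_{S_{ij}},\qquad\mathbb K_j\mapsto K_{S_{ij}}\qquad(j\in\mathbb Z/p).$$
If $i$ is swapped, there is a homomorphism $\psi$ from the Drinfeld double $\widetilde{\mathbf U}(\widehat{\mathfrak{sl}}_p)$ to $\mathcal H$ with
$$F_j\mapsto u_{S_{ij}},\quad E_j\mapsto-v\,u_{S_{\varrho i,j}},\quad K_j\mapsto K_{S_{ij}},\quad K'_j\mapsto K_{S_{\varrho i,j}}.$$
The cited results concern 1-periodic and 2-periodic complexes. They apply to a fixed tube because $\varrho$ fixes its isomorphism classes, so that (2) is the same as for $\varrho=\mathrm{Id}$. On two swapped tubes, $\varrho$-complexes are 2-periodic complexes.

**Drinfeld presentations in type $A$** [Be, LW1]. The braid operators $T_h$ act on the Cartan generators by reflections, and
$$T_jB_j=B_j\mathbb K_j^{-1},\qquad T_jF_j=-K_j^{-1}E_j,\qquad T_jE_j=-F_jK_j'^{-1}.$$
For each of the families $G_j=B_j$, $F_j$ or $-v^{-1}E_j$, we have $T_hG_j=[G_j,G_h]_v$ if $c_{hj}=-1$, and $T_hG_j=G_j$ if $c_{hj}=0$. Let $T_{\omega_j}$ be the translation operators. In particular $T_{\omega_1}=\sigma T_{p-1}\cdots T_1$, where $\sigma$ is the rotation $j\mapsto j+1$. For fixed $i$ put
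$$B_{[i,j],k}=(-1)^{jk}\psi T_{\omega_j}^{-k}(B_j).$$
For swapped $i$, use $F_j$ in this formula to define $B_{[i,j],k}$, and $E_j$ to define $B_{[\varrho i,j],k}$. Let the $\Theta$'s and $H$'s be the images of the imaginary root vectors. The Drinfeld presentations then say:

> **(A)** Relations (R0)–(R6) hold among the vertices of the branches $i$ and $\varrho i$.

In the swapped case these are Drinfeld's relations for $x^-_{j,-k}$ and $x^+_{j,k}$, with both $\prod K_j$ and $\prod K_j'$ sent to $C$.

**Theorem** (Lu–Ruan [LR3, Theorem G]). *These elements define an algebra homomorphism $\Omega:{}^{\rm Dr}\widetilde{\mathbf U}^\imath\to\mathcal H$.*

*Normalization.* Put $\kappa_i=1$ if $i$ is fixed or a representative, and $\kappa_i=-v$ otherwise. In the notation of [LR3], $B_{[i,j],k}=\frac{\kappa_i}{1-q}\widehat B_{[i,j],k}$. Some scalars are printed differently in [LR3, §§5.1, 6.2]. We use Lusztig's operators and the scalars of Theorem G itself, and formula (5) below agrees with [LR3, §9.1]. Choosing representatives vertex by vertex only rescales $B_{\mu,k}$ and $B_{\varrho\mu,k}$ by inverse constants, which preserves the relations.

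## 3. Three Hall algebra computations

**Lemma 2.** *Let $0\to X\to Y\to Z\to0$ be nonsplit, with $X$ and $Z$ exceptional. Suppose $\dim\operatorname{Ext}(Z,X)=1$ and $\operatorname{Hom}(X,Z)=\operatorname{Hom}(Z,X)=\operatorname{Ext}(X,Z)=0$.*

* *(a) If $\operatorname{Hom}(X,\varrho Z)=0=\operatorname{Hom}(Z,\varrho X)$, then $[u_X,u_Z]_v=u_Y$.*
* *(b) If $\varrho X\cong X$, then $[u_Y,u_X]_v=u_ZK_X$.*
* *(c) If $\varrho Y\cong Y$, then $[u_{\varrho Z},u_Y]_v=v^{\langle X,\varrho Z\rangle}u_XK_Z$.*
* *(d) If $\operatorname{Hom}(Y,\varrho Z)=0=\operatorname{Hom}(Z,\varrho Y)$, then $[u_Z,u_Y]_v=0$.*

*Proof.* By the long exact sequences, $\operatorname{Hom}(X,Y)$ and $\operatorname{Hom}(Y,Z)$ are one-dimensional, and all other Hom and Ext spaces between $Y$ and $X$ or $Z$ vanish. So for each bracket $[u_A,u_B]_v$ in the statement, (2) gives
$$[A][B]=[A\oplus B],\qquad v[B][A]=[A\oplus B]+(q-1)W,$$
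where $W$ is $[Y]$, $[Z\oplus K_X]$, $[X\oplus K_Z]$ and $0$, respectively. Now apply (1). ∎

When working in one tube we drop the index $i$.

**Lemma 3.** *(a) If $M$ is the cokernel of a nonzero map $L_0\to L_1$, then*
$$[[M],b_l]=(v-v^{-1})(b_{l+1}-Cb_{l-1}).$$
*(b) For $1\le m<p$, the element $\Delta_m=[S_1^{(m+1)}]-[S_1\oplus S_0^{(m)}]$ commutes with every $b_l$.*

*Proof.* Each of the three sheaves $M$ in question has $\dim\operatorname{Hom}(L_l,M)=\dim\operatorname{Ext}(M,L_l)=1$. Let $M'$ be the middle term of a nonsplit extension, and let $f:L_l\to\varrho M$ be nonzero. By (2),
$$[[M],[L_l]]=(v-v^{-1})\big([M']-[\ker f\oplus\operatorname{coker}\varrho f\oplus K_{\operatorname{im}f}]\big).$$
In (a), $M'=L_{l+1}$, and $f$ is onto with kernel $L_{l-1}$.

In (b), both sheaves fit into a sequence $0\to S_0^{(m)}\to M\to S_1\to0$. For both, $f$ is the surjection $L_l\to\varrho S_0^{(m)}$, unique up to a scalar, followed by the inclusion. For both, $M'$ is the pullback of $\mathcal O(l\vec c+\vec x_i)\to S_1$ along $M\to S_1$. Thus $M'/S_0^{(m)}$ is a line bundle, and $M'\cong\mathcal O(l\vec c+\vec x_i)\oplus S_0^{(m)}$. So the two commutators agree. ∎

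**Lemma 4.** *Relation (R5) holds at $\star$.*

*Proof.* For a rank two bundle $V$ on $\mathbb P^1$, let $g_n=g_n(V)$ be the number of its line subbundles of degree $n$. Separate the term $f=0$ in (2) and apply Riedtmann's formula to it. With $d=m+n$ we get
$$b_mb_n=v^{1-d}\sum_{\deg V=d}q^ng_n(V)\frac{[V]}{|\operatorname{Aut}V|}+q^{-1}\mathbb K_\star C^m\Theta_{\star,n-m}.$$
In $Q_{\star\star}(r,s)=\operatorname{Sym}(b_{r+1}b_s-qb_rb_{s+1})$, the $\Theta$-terms give exactly the right side of (R5). It remains to show that $\gamma_r+\gamma_s=0$ for each $V$ of degree $d=r+s+1$, where $\gamma_n=q^ng_n-q^{n+2}g_{n+1}$.

Let $h_n=\dim\operatorname{Hom}(\mathcal O(n),V)$ and $\phi_n=q^{n+h_n}$. A nonzero map $\mathcal O(n)\to V$ factors through a unique line subbundle, so $q^{h_n}-1=\sum_{e\ge0}(q^{e+1}-1)g_{n+e}$. Inverting gives $(q-1)g_n=q^{h_n}-(q+1)q^{h_{n+1}}+q^{1+h_{n+2}}$, and hence
$$(q-1)\gamma_n=\phi_n-[3]\phi_{n+1}+[3]\phi_{n+2}-\phi_{n+3}.$$
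Riemann–Roch, Serre duality and $V^*\cong V(-d)$ give $h_n-h_{d+2-n}=d+2-2n$. So $\phi_n=\phi_{d+2-n}$, that is, $\phi_{r+e}=\phi_{s+3-e}$. Therefore $\gamma_r=-\gamma_s$. ∎

We now record the consequences at a vertex $\mu=[i,1]$. Put $\epsilon=0$ if $i$ is fixed and $\epsilon=1$ if $i$ is swapped. Write
$$S=S_1,\quad N=S_0^{(p-1)},\quad L_l^+=\mathcal O(l\vec c+\vec x_i),\quad a_k=B_{\mu,k},\quad e_l=\kappa_iu_{L_l^+}.$$
Thus $a_0=\kappa_iu_S$ and $K_N=C\mathbb K_\mu^{-1}$.

**Corollary 5.** *We have*
$$a_{-1}=-\kappa_iv^{-\epsilon}u_{\varrho N}K_N^{-1},\tag{5}$$
$$[b_l,a_0]_v=e_l=-[a_{-1},b_{l+1}]_v,\tag{6}$$
$$[e_l,b_l]_v=\mathbb K_\star C^la_0,\qquad[a_0,e_l]_v=(1-\epsilon)\mathbb K_\mu b_l,\tag{7}$$
$$[b_{l+1},e_l]_v=-\mathbb K_\star C^{l+1}a_{-1},\qquad[e_l,a_{-1}]_v=-\mathbb K_\mu C^{-1}b_{l+1}\qquad(i\text{ fixed}),\tag{8}$$
$$[\Theta_{\mu,1},b_l]=-b_{l+1}+Cb_{l-1},\qquad[\Theta_{\star,1},b_l]=[2](b_{l+1}-Cb_{l-1}).\tag{9}$$

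*Proof.* Let $T=\sigma T_{p-1}\cdots T_2$. It sends the root $\alpha_1$ to $\delta-\alpha_1$, and
$$TG_1=[G_2,[G_3,\dots,[G_{p-1},G_0]_v\dots]_v]_v,$$
read as $G_0$ if $p=2$. Apply Lemma 2(a) to the sequences $0\to S_j\to S_0^{(p-j+1)}\to S_0^{(p-j)}\to0$ for $j=p-1,\dots,2$. It shows that $\psi TG_1$ is $u_N$ or $u_{\varrho N}$, according to the tube of the family $G$. Since $T_{\omega_1}=TT_1$, the element $a_{-1}$ equals
$$-u_NK_N^{-1},\qquad-vK_N^{-1}u_{\varrho N},\qquad u_{\varrho N}K_N^{-1}$$
when $a_0$ is the image of $B_1$, $F_1$, $E_1$, respectively. By (3), this is (5).

Next apply Lemma 2 to
$$0\to L_l\to L_l^+\to S\to0\qquad\text{and}\qquad0\to L_l^+\to L_{l+1}\to N\to0.$$
For the first sequence, (a) gives the first equality in (6), and (b), (c), (d) give (7). For the second, (c) gives the second equality in (6), because $\langle L_l^+,\varrho N\rangle=\epsilon$. Parts (b) and (a) give (8).

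Use (R5) at $(r,s)=(-1,-1)$ if $i$ is fixed, and (R4) at $(0,-1)$ if $i$ is swapped. With (3) and (5), both give $\Theta_{\mu,1}=[u_S,u_N]_q$. By (2),
$$v[S][N]=[S\oplus N]+(q-1)[S_1^{(p)}],\qquad v[N][S]=[S\oplus N]+(q-1)[S_0^{(p)}].$$
Hence $\Theta_{\mu,1}=(\Delta_{p-1}-q[S_0^{(p)}])/(v(q-1))$, and Lemma 3 gives the first formula in (9). The second follows from Lemma 3(a), since there are $q^2-1$ nonzero maps $L_0\to L_1$. ∎

## 4. Formal consequences of the quadratic relations

In this section we take elements of any algebra that satisfy (R0) and (R3)–(R5). The vertices $\mu,\nu$ are such that at least one of them is $\star$. Then $c:=c_{\mu\nu}=c_{\varrho\mu,\nu}$, so $\mathbb K_\mu$ and $\mathbb K_{\varrho\mu}$ commute with $B_l:=B_{\nu,l}$.

We regard expressions as functions of the integers $r,s,l$. Let $x,y,w$ be the operators that raise $r,s,l$ by one, respectively. They commute with each other, with $C$, and with inner derivations. By (R5), $(xy-C)Q_{\star\star}=0$.

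**Lemma 6.** *(a) If (R2) holds for $(\mu,\nu)$ when $m=1$, then it holds for $(\mu,\nu)$ and all $m$.*

*(b) If (R2) holds for $(\mu,\star)$, then so does (R1).*

*Proof.* (a) Put
$$g_+=(1-v^czw)(1-v^{-c}Cz/w),\qquad g_-=(1-v^{-c}zw)(1-v^cCz/w).$$
Relation (R2) says that $\operatorname{ad}\big((v-v^{-1})\sum H_{\mu,m}z^m\big)$ acts on $B_l$ as $\log(g_-/g_+)$. Exponentiating, this is equivalent to $\theta_\mu B_l\theta_\mu^{-1}=(g_-/g_+)B_l$. So it is equivalent to the vanishing of
$$\sum_nY_\mu(n,l)z^n:=g_+\,\theta_\mu(z)B_l-g_-\,B_l\theta_\mu(z).$$
We have $Y_\mu(n,l)=0$ for $n\le0$ trivially, and for $n=1$ by hypothesis.

For a function $P(r,s)$, define
$$\partial P(r,s,l)=(x-v^cw)(y-v^cw)\,P(r,s)B_l-(w-v^cx)(w-v^cy)\,B_lP(r,s).$$
On $C^r\Theta_{\mu,s-r+n}$, the operators $y$ and $x$ correspond to multiplying $\theta_\mu$ by $z^{-1}$ and $Cz$. These substitutions turn the two factors in $\partial$ into $-v^cwz^{-1}g_\pm$. Hence
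$$\partial(C^r\Theta_{\mu,s-r+n})=-v^cC^rY_\mu(s-r+n+1,l+1),\tag{10}$$
and the same holds with $r$ and $s$ interchanged.

Let $P$ be the left side of (R4) or (R5) at $\mu$. We claim that $\partial P=0$.

Suppose $\mu\ne\nu$. For $\lambda\in\{\mu,\varrho\mu\}$, relation (R3) reads
$$(x-v^cw)B_{\lambda,r}B_l=-(w-v^cx)B_lB_{\lambda,r}.$$
Applying it twice shows that $\partial$ kills each quadratic monomial in $P$.

Suppose $\mu=\nu=\star$. Then $P=\operatorname{Sym}\big((x-qy)B_rB_s\big)$, and $W=\partial P$ satisfies
$$W(r,s,l)+W(s,l,r)+W(l,r,s)=0.$$
Indeed, each of the two halves of $\partial$ contributes the sum of the function $(x-qy)(x-qw)(y-qw)B_rB_sB_l$ over the six permutations of its arguments. Also $W$ is symmetric in $r,s$, and $W(r+1,s+1,l)=CW(r,s,l)$. Taking $r=s=l$ gives $W(l,l,l)=0$, so $W(r,r,l)=0$ for all $r,l$. Taking $s=l$ then gives $2W(r,l,l)=0$. Shifting $r$ and $s$ together gives $W=0$. This proves the claim.

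Now apply (10) to the right side of (R4) or (R5). In (R4), taking $r>s$ gives $Y_\mu(n,l)=0$ for all $n\ge2$. In (R5), taking $s-r=n\ge0$ gives $Y_\mu(n+2,l)=q^{-1}CY_\mu(n,l)$. In both cases $Y_\mu=0$.

(b) By (R2), $\operatorname{ad}H_{\mu,m}$ acts on $Q_{\star\star}(r,s)$ as
$$\tfrac{[mc]}m(x^m+y^m)\big(1-C^m(xy)^{-m}\big),$$
which kills it. By (R5) and induction on $n$, $H_{\mu,m}$ commutes with every $\Theta_{\star,n}$, hence with every $H_{\star,n}$. ∎

For $c_{\mu\nu}=-1$, let
$$D_{\mu\nu}(r|l)=\Sigma_{\mu\nu}(r,r|l)-R_{\mu\nu}(r,r|l)$$
be the defect of (R6) at equal indices. If $\varrho\mu=\mu$, then $R_{\mu\nu}(r,r|l)=-v^{-1}\mathbb K_\mu C^rB_{\nu,l}$. For any two vertices we have the identity
$$-v\Sigma_{\mu\nu}(r,r|l)=[B_{\mu,r},[B_{\nu,l},B_{\mu,r}]_v]_v=[[B_{\mu,r},B_{\nu,l}]_v,B_{\mu,r}]_v.\tag{11}$$

**Lemma 7.** *Let $c=-1$, and omit the subscripts $\mu\nu$.*

* *(a) $(x+y-[2]w)\operatorname{Sym}\Sigma=[Q_{\mu\mu}(r,s),B_l]_{1/q}$.*
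* *(b) The difference $D(r|l+1)-D(r+1|l-1)$ is zero if $\varrho\mu\ne\mu$. If $\varrho\mu=\mu$, it equals*
$$v^{-1}\mathbb K_\mu C^r\big([\Theta_{\mu,1},B_l]+B_{l+1}-CB_{l-1}\big).$$
* *(c) If $D=0$ and (R2) holds for $(\mu,\nu)$, then (R6) holds for $(\mu,\nu)$.*

*Proof.* Write $A_r=B_{\mu,r}$.

(a) Split $x+y-[2]w$ as $(x-v^{-1}w)+(y-vw)$. By (R3),
$$(x+y-[2]w)A_rB_lA_s=(v^{-1}x-w)B_lA_rA_s+(vy-w)A_rA_sB_l.$$
Hence $(x+y-[2]w)\Sigma=[(x-qy)A_rA_s,B_l]_{1/q}$. Now symmetrize.

(b) In any algebra,
$$[[A_r,A_{r+1}]_{1/q},B_l]=[A_r,[A_{r+1},B_l]_{1/v}]_{1/v}-q^{-1}[A_{r+1},[A_r,B_l]_v]_v.$$
Relation (R3) says that $v[A_{r+1},B_l]_{1/v}=[A_r,B_{l+1}]_v$. So the right side is
$$v^{-1}\big(\Sigma(r,r|l+1)-\Sigma(r+1,r+1|l-1)\big).$$
On the left, $[A_r,A_{r+1}]_{1/q}=-Q_{\mu\mu}(r,r)/(2q)$. This is $0$ if $\varrho\mu\neq\mu$, and $q^{-1}\mathbb K_\mu C^r\Theta_{\mu,1}$ otherwise. Subtracting the $R$-terms gives (b).

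(c) We show that $\operatorname{Sym}R$ also satisfies the equation in (a). If $\varrho\mu\ne\mu$, both sides are zero. Otherwise put
$$t=1+Cz^2,\quad U=[\theta_\mu,B_l]_{1/q},\quad V=[B_l,\theta_\mu]_{1/q},\quad\mathcal R=\sum_nR(0,n|l)z^n.$$
The definition of $R$ and the identity $g_+\theta_\mu B_l=g_-B_l\theta_\mu$ become, respectively,
$$(1-qCz^2)\mathcal R=-\mathbb K_\mu\big([2]Czw^{-1}U+tV\big),\qquad(t-[2]zw)V=(t-[2]Czw^{-1})U.$$
Multiply the first equation by $t-[2]zw$ and use the second. Since $t^2-[2]^2Cz^2=(1-qCz^2)(1-q^{-1}Cz^2)$, we obtain
$$(t-[2]zw)\mathcal R=-\mathbb K_\mu(1-q^{-1}Cz^2)U.$$
Take the coefficient of $z^{s-r+1}$, multiply by $C^r$ and symmetrize. By (R5), this is the required equation.

So the symmetric function $F=\operatorname{Sym}(\Sigma-R)$ satisfies
$$F(r,s+1|l)+F(r+1,s|l)=[2]F(r,s|l+1).$$
It vanishes for $s=r$. By symmetry it vanishes for $s=r+1$, and by induction on $s-r$ it vanishes everywhere. ∎

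## 5. Proof of the theorem

**Step 1. Relations already available.** By (2) and (3), elements attached to different $\varrho$-orbits of branches commute. With (A), this gives all relations not involving $\star$. Lemma 4 gives (R5) at $\star$, and (3) then gives the remaining cases of (R0).

Put $d_\lambda=\operatorname{ad}\Theta_{\lambda,1}$. For a branch vertex $\mu$ and $\lambda\in\{\mu,\varrho\mu\}$, write $\alpha=\delta_{\lambda,\mu}$ and $\beta=\delta_{\lambda,\varrho\mu}$ for the Kronecker symbols. If $\nu$ is in the branch of $\mu$, then (A) gives
$$d_\lambda B_{\nu,k}=[c_{\mu\nu}](\alpha B_{\nu,k+1}-\beta CB_{\nu,k-1}).\tag{12}$$
On a swapped branch, $d_\mu$ raises $k$ and $d_{\varrho\mu}$ lowers it, so an induction over $k\in\mathbb Z$ needs one initial value. On a fixed branch it needs two consecutive ones.

**Step 2. The vertices $[i,j]$ with $j\ge2$.** Let $\mathcal Z$ be the centralizer of $\{b_l:l\in\mathbb Z\}$. We show by induction on $j$ that $B_{\nu,k}\in\mathcal Z$ for $\nu=[i,j]$ and all $i,k$. For $k=0$ this follows from (2).

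Let $\mu=[i,j-1]$. The derivations $d_\mu$ and $d_{\varrho\mu}$ preserve the $\mathbb Q(v)[C]$-span of the $b_l$, by (9) if $j=2$ and by induction if $j>2$. So they preserve $\mathcal Z$. By (12), it remains only to treat $k=-1$ on a fixed branch.

There (11), together with (R6) and (R3) inside the branch, gives
$$\mathbb K_\mu B_{\nu,-1}=[B_{\mu,0},[B_{\nu,-1},B_{\mu,0}]_v]_v=-[B_{\mu,0},[B_{\mu,-1},B_{\nu,0}]_v]_v.$$
For $j>2$ this lies in $\mathcal Z$ by induction. For $j=2$, Lemma 2(b) gives $[u_N,u_{S_2}]_v=u_{S_0^{(p-2)}}K_{S_2}$. So, by (5) and (2), the right side is a central multiple of
$$[[S_1],[S_0^{(p-2)}]]_v=(v-v^{-1})\Delta_{p-2}.$$
This lies in $\mathcal Z$ by Lemma 3(b).

The $\Theta$'s are expressed through the $B$'s and $\mathbb K$'s by (R4) and (R5). Hence all generators at $\star$ commute with all generators at $[i,j]$, $j\ge2$. This proves every relation between these vertices.

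From now on $\mu=[i,1]$, and we use the notation of Corollary 5.

**Step 3. Relation (R3) for $(\mu,\star)$.** We must show that
$$X_k(l):=[a_k,b_{l+1}]_v+[b_l,a_{k+1}]_v=-vQ_{\mu\star}(k,l)$$
vanishes. By (6), $X_{-1}=0$. By (9) and (12),
$$d_\lambda X_k(l)=-X_k(l+1)+CX_k(l-1)+[2]\big(\alpha X_{k+1}(l)-\beta CX_{k-1}(l)\big).$$
So it remains only to prove $X_0=0$ for fixed $i$. We compute $d_\mu e_l$ in two ways.

By (7) and (8),
$$[a_0a_{-1},e_l]=v^{-1}\big([a_0,e_l]_va_{-1}-a_0[e_l,a_{-1}]_v\big)=v^{-1}\mathbb K_\mu(b_la_{-1}+C^{-1}a_0b_{l+1}),$$
$$[a_{-1}a_0,e_l]=a_{-1}[a_0,e_l]_v-[e_l,a_{-1}]_va_0=\mathbb K_\mu(a_{-1}b_l+C^{-1}b_{l+1}a_0).$$
Since $\Theta_{\mu,1}=-\mathbb K_\mu^{-1}C[a_0,a_{-1}]_q$ by (R5), this gives
$$d_\mu e_l=q(b_{l+1}a_0+Ca_{-1}b_l)-v^{-1}(a_0b_{l+1}+Cb_la_{-1}).$$
On the other hand, the Leibniz rule for $e_l=[b_l,a_0]_v$, with (6), (9) and (12), gives
$$d_\mu e_l=-[b_{l+1},a_0]_v-C[a_{-1},b_l]_v+[2][b_l,a_1-Ca_{-1}]_v.$$
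Subtract the first expression from the second. The terms containing $a_{-1}$ cancel, and what remains is $[2]X_0(l)=0$.

Now (R0) and (R3)–(R5) hold in full, so §4 applies.

**Step 4. Serre relations with equal indices.** By (7) and (11), $D_{\mu\star}(0|l)=0$ for all $l$. By Lemma 7(b) and (9), $D_{\mu\star}(r|l+1)=D_{\mu\star}(r+1|l-1)$. Hence $D_{\mu\star}=0$.

Now let $D=D_{\star\mu}$. By (6)–(8) and (11), $D(r|0)=0$ for all $r$, and $D(r|{-1})=0$ for all $r$ if $i$ is fixed. By (9) and (12), $d_\lambda$ acts on $\operatorname{Sym}\Sigma_{\star\mu}(r,s|l)$ as
$$-(x+y)\Big(1-\frac C{xy}\Big)+[2]\big(\alpha w-\beta Cw^{-1}\big).$$
The operator $1-C/(xy)$ kills $Q_{\star\star}$. So Lemma 7(a) allows us to replace $x+y$ by $[2]w$ here. Setting $r=s$, we find that $F(r|l)=\Sigma_{\star\mu}(r,r|l)$ satisfies
$$d_\lambda F(r|l)=[2]\big(CF(r-1|l+1)+(\alpha-1)F(r|l+1)-\beta CF(r|l-1)\big).$$
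By (12), the function $\mathbb K_\star C^ra_l$ satisfies the same equation, and therefore so does $D$. Induction with $\lambda=\mu$ gives $D(r|l)=0$ for $l>0$. Induction with $\lambda=\varrho\mu$ then gives it for $l<0$.

**Step 5. Conclusion.** Relation (R2) with $m=1$ holds for $(\star,\star)$ and $(\mu,\star)$ by (9). It holds for $(\star,\mu)$ by Lemma 7(b), since $D_{\star\mu}=0$. Lemma 6 now gives (R2) and (R1) for these pairs. Lemma 7(c) gives (R6) for $(\mu,\star)$ and $(\star,\mu)$. All the defining relations hold, so $\Omega$ is a homomorphism. ∎
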